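\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bfemph}[1]{\textbf{\emph{#1}}}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\T{\mathbb T}\def\A{\mathbb A}
\def\sA{\mathfrak A}\def\cP{\mathcal P}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\eps{\varepsilon}\def\id{\mathrm{id}}\def\tO{\mathsf O}
\def\Symp{\mathrm{Symp}^\infty}\def\Ell{\mathrm{Ell}}\def\Kam{\mathrm{Kam}}
\def\Re{\mathrm{Re}\,}\def\Im{\mathrm{Im}\,}\def\diam{\mathrm{diam}\,}
\def\la{\langle}\def\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}

\begin{document}
\title[Kolmogorov-typical properties without non-degeneracy]{On Kolmogorov-typical properties of conservative dynamics without non-degeneracy}
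\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger and Turaev proved that every generically localizable property, such as universality or maximal emergence, holds at all parameters of a generic family of symplectomorphisms with a non-degenerate elliptic point. We show that for $k$-parameter families in dimension $2n>6k$ no non-degeneracy is needed. On surfaces we find exactly which eigenvalues must be excluded: the roots of unity of order at most $2k+2$. We also extend the theorem to volume-preserving diffeomorphisms of any dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The dynamics near an elliptic orbit is usually studied under two assumptions: there is no strong resonance, and the twist is invertible. For a single map they cost nothing, since a small perturbation achieves both. For a family they are a real restriction, because each of them fails along hypersurfaces that a family can cross robustly. Berger and Turaev \cite{BT25} showed that, in a generic family which avoids these hypersurfaces, every map has extremely rich dynamics. This paper is about the families which cross them.

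Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A point $O$ of minimal period $q$ of $f\in\Symp(M)$ is \bfemph{elliptic} if the eigenvalues $e^{\pm i\alpha_1},\dots,e^{\pm i\alpha_n}$ of $D_Of^q$ are simple and of modulus one. The maps with such a point form an open set $\Ell(M)$. A \bfemph{resonance} is a vector $\nu\in\Z^n\setminus\{0\}$ with $\la\nu,\alpha\ra\in2\pi\Z$, and its order is $|\nu|=\sum|\nu_j|$. Since the eigenvalues are simple, the order is at least $3$. The point is \bfemph{non-degenerate} if it has no resonance of order $\le4$ and the twist matrix of its Birkhoff normal form is invertible.

A $k$-parameter family is a $C^\infty$ family $(f_a)_{a\in\sA}$, where $\sA$ is a closed $k$-dimensional manifold. A property is \bfemph{$k$-typical} on a set $\mathcal S$ of maps if, for every such $\sA$ and a Baire generic family, it holds at \emph{every} parameter $a$ with $f_a\in\mathcal S$. It is \bfemph{Kolmogorov typical} if it is $k$-typical for all $k$.

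\subsection{Dynamical complexity at degenerate parameters}
We call a symplectomorphism $f$ \bfemph{wild} if it has the three properties studied in \cite{BT25}:
\begin{itemize}
\item \emph{Fast growth}: $\limsup_l\frac1l\log\#\mathrm{Fix}(f^l)=\infty$.
\item \emph{Universality}: the maps $h^{-1}\circ f^l\circ h$, with $h$ a conformally symplectic embedding, are $C^\infty$-dense among symplectic embeddings of the unit ball into $\R^{2n}$.
\item \emph{Emergence of maximal order} \cite{BB21}: the number $\mathcal E(\eps)$ of measures needed to approximate the ergodic decomposition of the volume within $\eps$ satisfies $\limsup_{\eps\to0}\log\log\mathcal E(\eps)/|\log\eps|=2n$.
\end{itemize}
By \cite{BT25}, wildness is Kolmogorov typical among maps with a non-degenerate elliptic point. In high dimension, both non-degeneracy conditions can be removed.

\begin{theo}\label{A}
If $n>3k$, then wildness is $k$-typical on the whole of $\Ell(M)$. For arbitrary $n$ and $k$, in a generic family of maps of $\Ell(M)$, the parameters at which $f_a$ is not wild lie in a countable union of submanifolds of codimension $\lceil n/3\rceil$.
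\end{theo}

On surfaces some condition is necessary, and we obtain the exact one on the eigenvalues.

\begin{theo}\label{B} Let $k\ge1$.
\begin{enumerate}
\item On every closed surface, wildness is $k$-typical on the set of maps having an elliptic point whose eigenvalues are not roots of unity of order $\le 2k+2$.
\item Let $\lambda\neq\pm1$ be a root of unity of order $\le2k+2$. There is a closed surface $M$ and, for every $\sA$ of dimension $k$, a nonempty open set of families in $\Ell(M)$ with the following property. Each family contains a map which has an elliptic point with eigenvalue $\lambda$, is ergodic, is not universal, and has at most exponential growth of $\#\mathrm{Fix}(f^l)$.
\end{enumerate}
\end{theo}

An ergodic map has $\mathcal E\equiv1$. So all three properties fail in (2), and this already happens in one-parameter families.

The inequality $n>3k$ is the exact threshold for the local phenomenon behind Theorem \ref{A}. Near an elliptic point $O$, take coordinates $z\in\C^n$ in which $D_Of^q$ is the diagonal rotation $R_\alpha$, and let $I_j=|z_j|^2/2$ be the actions. A sequence of periodic orbits $\Gamma_i\ne\{O\}$ of $f^q$ converging to $O$ is \bfemph{steady} if the actions are asymptotically constant on them: $\diam I(\Gamma_i)=o(\min_{\Gamma_i}|I|)$.

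\begin{theo}\label{C} Let $\dim M=2n$ and $\dim\sA=k$.
\begin{enumerate}
\item If $n>3k$, then for a generic family, every elliptic point of every $f_a$ is the limit of a steady sequence of non-degenerate elliptic orbits.
\item If $n\le3k$, there is a nonempty open set of families with an elliptic fixed point $O_a$ which, for some $a$, is not the limit of a steady sequence of elliptic orbits. If also $n\le2k+1$, this holds without the word ``steady''.
\end{enumerate}
\end{theo}

The method also applies to diffeomorphisms preserving a volume form on a closed connected manifold $M$ of any dimension $d\ge2$. There we consider the open set $\Kam(M)$ of maps having a zone of codimension one KAM tori (Definition \ref{defKam}). Its closure contains the identity, and more generally every map with a \bfemph{periodic spot}, that is, an open set on which an iterate is the identity.

\begin{theo}\label{D}
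Among volume-preserving diffeomorphisms, fast growth is Kolmogorov typical on $\Kam(M)$. Moreover, a dense set of families in $\Kam(M)$ has positive metric entropy at every parameter.
\end{theo}

\subsection{Typicality of generically localizable properties}\label{loc}
From now on, \emph{conservative} means symplectic or volume-preserving, according to the setting. The next notions come from \cite{Be20,BT25}.

\begin{definition}\label{defloc}
A property $(\cP)$ is \bfemph{localizable} if every nonempty open $U\subset M$ carries compactly supported conservative diffeomorphisms $g$, arbitrarily close to the identity, such that $(\cP)$ holds for each conservative $f$ having an iterate equal to $g$ on $U$. It is \bfemph{openly localizable} if it holds on a neighborhood of each such $f$. It is \bfemph{generically localizable} if it follows from countably many openly localizable properties.
\end{definition}

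In the symplectic setting, wildness is generically localizable and positive metric entropy is localizable \cite[\S1.2]{BT25}.

Let $m=m(n,k)$ be the least positive integer with $\binom{n+m-1}{n}>k$. Thus $m=k+1$ if $n=1$, and $m=2$ if $1\le k\le n$.

\begin{definition}\label{defadm}
An elliptic point is \bfemph{$k$-admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] it is non-degenerate;
\item[(b)] it has no resonance of order $\le2m$;
\item[(c)] for some index $j$, it has no resonance with $|\nu|\le6k+2$ and $|\nu|-|\nu_j|\le2$;
\item[(d)] $n>3k$.
\end{itemize}
\end{definition}

In the symplectic setting, let $\cO_k$ be the open set of maps with a $k$-admissible elliptic point. In the volume-preserving setting, let $\cO_k=\Kam(M)$.

\begin{theo}[Main]\label{E}
Let $\sA$ have dimension $k$, and consider the families $(f_a)_{a\in\sA}$ in $\cO_k$.
\begin{enumerate}
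\item A localizable property holds at all parameters for a dense set of these families.
\item An openly localizable property holds at all parameters for an open and dense set of them.
\item A generically localizable property is $k$-typical on $\cO_k$.
\end{enumerate}
\end{theo}

Case (a) is the main theorem of \cite{BT25}. Case (b) shows in particular that its twist condition can simply be deleted when $k\le n$.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}(1)]
Apply item (3) to wildness, in cases (d) and (b) respectively. The assertion on the codimension follows from case (c) and Lemma \ref{free} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Given $l_0$, the property ``$\#\mathrm{Fix}(f^l)>e^{l^2}$ for some $l\ge l_0$'' is openly localizable: take $g$ with infinitely many hyperbolic fixed points. Positive metric entropy is localizable in dimension two \cite{BT19,BT25}. In dimension $d$, regard the other $d-2$ coordinates as parameters and cut off the planar map by Lemma \ref{cut}. Now apply items (3) and (1).
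\end{proof}

We prove Theorem \ref{E} by creating periodic spots at all parameters. Put $d=\dim M$ and $\T=\R/2\pi\Z$.

\begin{definition}
A \bfemph{model of rank $j$} of a family, over an open subset $V$ of a chart of $\sA$, consists of an integer $q$, an open box $Y\subset\R^{d-j}$ and a smooth family of embeddings $e_a:\T^j\times Y\to M$, $a\in V$, with the following properties. Each $e_a$ pulls the invariant form back to a constant multiple of the standard one, the sets $f_a^i(\mathrm{im}\,e_a)$, $0\le i<q$, are disjoint, and
\[f_a^q\circ e_a(\theta,y)=e_a(\theta+\Omega_a(y),y).\]
Its \bfemph{tube} is the set of $(a,x)$ with $a\in V$ and $x\in\bigcup_if^i_a(\mathrm{im}\,e_a)$. An \bfemph{atlas of rank $j$} over $K\subset\sA$ is a finite collection of such models, with disjoint tubes, whose domains $V$ cover $K$.
\end{definition}

A model of rank $0$ is a family of periodic spots. In the symplectic setting we use only the ranks $n$ and $0$.

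\begin{theorem}\label{spots}
Let $K\subset\sA$ be compact, and assume $f_a\in\cO_k$ for all $a\in K$. Then an arbitrarily $C^\infty$-small perturbation of the family has an atlas of rank $0$ over $K$.
\end{theorem}

Local perturbations will be assembled by means of cubical grids in the charts of $\sA$. For a closed cube $D$ of a grid, let $2D$ and $3D$ be the concentric open cubes, two and three times as large. We color $D$ by its position modulo $4$, encoded as $c(D)\in\{0,\dots,4^k-1\}$. Distinct cubes of one grid with the same color have disjoint triples $3D$.

\begin{proof}[Proof of Theorem \ref{E}]
Let $(\cP)$ be localizable and let $K$ be as in Theorem \ref{spots}. We may assume that there is an atlas of rank $0$ over $K$. The tubes are disjoint, so the models can be treated separately. Hence we may assume that $K\subset V$ for a single model.

Choose disjoint boxes $Y_c\subset Y$, one for each color. Take a grid so fine that, for each cube $D$ meeting $K$, we have $3D\subset V$ and some ball $U_D\subset M$ lies in $e_a(Y_{c(D)})$ for all $a\in3D$. Let $g_D$ be given by Definition \ref{defloc} for a ball $U'_D\Subset U_D$. By Lemma \ref{cut}, there is a family $(g_{D,a})$ close to the identity, supported in $3D\times U_D$ and equal to $g_D$ on $2D\times U_D'$. These supports are disjoint. We precompose $f_a$ with all the $g_{D,a}$. For $a\in2D$ the $q$-th iterate of the new map is $g_D$ on $U'_D$. Thus $(\cP)$ holds on $K$, and it does so for all nearby families if it is openly localizable. Taking $K=\sA$ gives (1) and (2).

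For (3), let $K$ run through a countable basis of compact neighborhoods in $\sA$. For each $K$ and each openly localizable property, the families which map $K$ into $\cO_k$ and violate the property somewhere on $K$ form a nowhere dense set. We discard countably many such sets.
\end{proof}

\subsection{State of the art}\mbox{}

\medskip\noindent{\bf Typicality.}
Asaoka \cite{As17} used KAM circles to obtain fast growth at every parameter for area-preserving maps. Berger and Turaev \cite{BT25} treated all dimensions and all generically localizable properties, in support of Berger's conjecture \cite{Be20} that these properties are typical in many classes of systems. The recent survey \cite{Be26a} states their result with the same non-degeneracy hypothesis. For non-conservative surface endomorphisms, Berger and Biebler \cite{BB26} and Berger \cite{Be26b} obtain infinitely many sinks and fast growth at almost every parameter. The passage from periodic spots to localizable properties is taken from \cite{BT25}, and so is the passage from an integrable symplectic twist map to a periodic spot.

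\medskip\noindent{\bf Degenerate elliptic points.}
The accumulation of periodic orbits on an elliptic point goes back to Birkhoff and Lewis \cite{BL34}. Periodic spots near the elliptic points of a single surface map were found in \cite{GT10}. The argument of \cite{BT25} follows one KAM torus with fixed frequencies as the parameter varies, which requires the twist. We use instead approximate tori on very small cubes of parameters, and place them in disjoint shells. Our detuning condition (Lemma \ref{detune}) is a finite-order relative of R\"ussmann's condition \cite{Ru01,EFK13}, and (c) is a finite-order version of the Melnikov conditions for one mode. In the symplectic setting, the proof of Theorem \ref{E} uses no KAM theorem.

\medskip\noindent{\bf Pseudo-Anosov maps.}
The local instability of low-order resonances has been known since Levi-Civita and Cherry. Theorem \ref{B}(2) makes it global, by realizing the elliptic point as a singularity of a pseudo-Anosov map. The smoothing is that of Gerber and Katok \cite{GK82}. Stability under perturbations which keep a jet at the singularities, and its study by quadratic forms, are due to Gerber \cite{Ge85} and to Lewowicz and Lima de S\'a \cite{LL86}. What we add is a model with a single singular orbit and prescribed rotation, which gives the exact codimension. In higher dimension our obstruction is only local, and we leave open the following.

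\begin{problem}
Let $2\le n\le3k$. Is wildness $k$-typical on $\Ell(M)$ for every closed $M$ of dimension $2n$?
\end{problem}

\noindent{\bf Volume-preserving maps.}
Codimension one KAM tori were found by Cheng and Sun, Herman, and Xia \cite{CS90,Yo92,Xi92}. For $d\ge3$ there are $d-1$ frequencies and only one action, so a torus with given frequencies does not persist and the argument of \cite{BT25} does not apply. Locally generic fast growth in dimension three is proved in \cite{KS06}. We do not address the localizability of universality and of maximal emergence in this class.

\section{Resonant elliptic points and KAM tori}
A conservative embedding of $\T^j\times Y$ into $\T^j\times\R^{d-j}$ is \emph{exact} if it changes the standard primitive by an exact form. This primitive is $\sum y_i\,d\theta_i$ in the symplectic case $j=n$, and $y\,d\theta_1\wedge\dots\wedge d\theta_{d-1}$ in the volume-preserving case $j=d-1$. Every conservative embedding of a ball is regarded as exact. The following is standard.

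\begin{lemma}\label{cut}
Let $X$ be a ball or one of these two products, let $V$ be an open set of parameters, and let $X'\Subset X$ and $V'\Subset V$. If a family $(\psi_a)_{a\in V}$ of exact embeddings of $X$ is close to the inclusion, then it agrees on $V'\times X'$ with a family $(\tilde\psi_a)$ of conservative diffeomorphisms, compactly supported in $V\times X$. Moreover $\|\tilde\psi-\id\|_{C^r}\le C_r\|\psi-\id\|_{C^{r+1}}$ when the right side is small.
\end{lemma}
\begin{proof}
In the symplectic case, multiply a generating function by a bump function of the point and the parameter, as in \cite[\S3]{BT25}. If $\psi_a$ fixes the center of a ball, we take the generating function to vanish there, and the center stays fixed.

In the volume-preserving case, consider $\id+\kappa\cdot(\psi-\id)$, with $\kappa$ a bump function of the radius or of $y$. Its Jacobian equals $1$ outside one or two collars, and by exactness it has mean $1$ on each of them. We correct it in each collar by Moser's method \cite{Mo65}, using a fixed linear right inverse of the divergence with compact supports. We then repeat this with a bump function $\kappa(a)$, correcting on $X$. The second correction is trivial where $\kappa(a)\in\{0,1\}$.
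\end{proof}

\subsection{Normal forms and detuning}
A \bfemph{branch} over a closed ball $K$ of a chart of $\sA$ is a smooth family $(O_a)$ of elliptic points of minimal period $q$, defined near $K$. It has a continuation for all nearby families. By second countability, countably many continued branches contain all elliptic points of all families. So, to prove that a generic family has a property at all its elliptic points, it suffices to obtain this property from countably many open and dense conditions on each continued branch.

Take Darboux coordinates centered at $O_a$ and smooth in $a$, in which $F_a:=f_a^q$ has linear part $R_{\alpha(a)}$. If $\psi_a$ is supported near $O_a$, replacing $f_a$ by $f_a\circ\psi_a$ replaces $F_a$ by $F_a\circ\psi_a$. By Lemma \ref{cut}, any small change of $F_a$ near $0$ is realized in this way.

\begin{lemma}\label{free}
Given a branch over $K$, for an open and dense set of nearby families, $O_a$ satisfies (c) for all $a\in K$ outside finitely many submanifolds of codimension $\lceil n/3\rceil$. If $n>3k$, it satisfies (c) on all of $K$.
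\end{lemma}
\begin{proof}
Suppose that (c) fails. For each $j$ there is a resonance $\nu$ of order $\le6k+2$ with $|\nu|-|\nu_j|\le2$. Its support has at most three elements, and contains $j$ because $|\nu|\ge3$. From these $n$ vectors extract a basis of their span. The supports of the basis vectors cover $\{1,\dots,n\}$, so there are at least $\lceil n/3\rceil$ of them. Hence $\alpha(a)$ lies in a fixed, locally finite union of affine subspaces of codimension $\lceil n/3\rceil$. Transversality of $\alpha$ to these subspaces over $K$ is an open condition. By Sard's theorem, it is achieved by composing $F_a$ with a small constant rotation.
\end{proof}

Now fix a branch which satisfies one of (a), (b), (c) throughout. In case (a) we reset $m=2$. In case (c) we assume that $j=1$ and write $w=(z_2,\dots,z_n)$. We also assume $k\ge1$ in that case, since (b) always holds for $k=0$.

Let $\phi^t_H$ denote the flow of a Hamiltonian $H$. By formal interpolation and Borel's lemma,
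\begin{equation}\label{interp}
F_a=R_{\alpha(a)}\circ\phi^1_{H_a}
\end{equation}
up to a flat term, with $H_a=O(|z|^3)$ smooth in $(a,z)$. Birkhoff's procedure removes a monomial $z^\beta\bar z^\gamma$ from $H_a$ whenever $e^{i\la\beta-\gamma,\alpha(a)\ra}\ne1$ along the branch, at the cost of terms of higher degree. So we may assume that
\[\la\alpha(a),I\ra+H_a(z)=B_a(I)+E_a(z),\]
where $B_a$ is a polynomial and $E_a$ is as follows. The table also defines two exponents $s$ and $\sigma$.
\[
\begin{array}{llll}
\text{cases (a), (b):}\quad&E_a=O(|z|^{2m+1}),&s=m-1,\quad&\sigma=5/4;\\[2pt]
\text{case (c):}&E_a=O(|w|^3+|z|^{6k+3}),\quad&s=k,&\sigma=2k+1.
\end{array}
\]
Cutting off the flat term in a small ball is a $C^\infty$-small perturbation. So we may also assume that \eqref{interp} holds exactly near $0$.

Given $a_0\in K$, we shall rescale by
\begin{equation}\label{scale}
t=\eps^4,\qquad a=a_0+t^{s+1}b,\qquad I=tu+t^\sigma y,\qquad z_j=\sqrt{2I_j}\,e^{i\theta_j},
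\end{equation}
with $y\in(0,\infty)^n$. In case (c), $u=(1,0,\dots,0)$. In the other cases, $u$ has positive entries with sum $1$. In all cases $z$ is a smooth function of $(\eps,\theta,y)$ up to $\eps=0$, where it vanishes. Put $\Omega(\eps,b,y)=\nabla B_a(I)$.

\begin{lemma}\label{detune}
After an arbitrarily small change of $B_a$, for every $a_0\in K$ one can choose $u$ so that, for every $\nu\in\Z^n\setminus\{0\}$,
\begin{equation}\label{div}
e^{i\la\nu,\Omega\ra}-1=\eps^{j_\nu}\big(c_\nu+O(\eps)\big)
\end{equation}
with an integer $0\le j_\nu\le4s$ and a constant $c_\nu\ne0$.
\end{lemma}
\begin{proof}
For $l\in\Z$ consider the polynomial $\Delta_{\nu,l,a}=\la\nu,\nabla B_a\ra-2\pi l$. In cases (a) and (b) it has degree $\le s$, and we require it to be nonzero. In case (c) we require that $t\mapsto\Delta_{\nu,l,a}(tu)$ has a nonzero coefficient of degree $\le s$.

In case (a) the requirement follows from the twist condition. In the other cases, its failure means the vanishing of $N$ coefficients, with $N=\binom{n+m-1}{n}$ or $N=k+1$. In both cases $N>k$. Add to $B_a$ a polynomial $p(I)$ of degree $\le s+1$, independent of $a$. This adds to the $N$ coefficients a surjective linear function of $p$. The image of $K$ under a smooth map to $\R^N$ has measure zero. Hence, for almost every $p$, the requirement holds for all $\nu$, $l$ and $a\in K$.

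Fix $a_0$. If $\nu$ is not a resonance at $a_0$, then \eqref{div} holds with $j_\nu=0$. Otherwise take $l$ such that $\Delta=\Delta_{\nu,l,a_0}$ vanishes at $0$. In cases (a) and (b), choose $u$ outside the zero sets of the lowest homogeneous parts of these countably many polynomials. Then
\[\Delta(tu+t^\sigma y)=t^j(c+O(\eps)),\qquad 1\le j\le s,\quad c\ne0.\]
The same holds in case (c), because $\sigma\ge s+1$. Finally, replacing $a_0$ by $a$ changes $\Omega$ by $O(t^{s+1})$.
\end{proof}

\subsection{Averaging}
Consider smooth functions of $(\eps,b,\theta,y)$ defined near $\eps=0$. We write $\tO(\eps^N)$ for such a function if it is divisible by $\eps^N$ and each of its Taylor coefficients in $\eps$ is a trigonometric polynomial in $\theta$. This class is stable under differentiation in $(\theta,y)$, and under composition with maps $\id+\tO(\eps)$ and with maps of the form
\[T_\Omega(\theta,y)=(\theta+\Omega(\eps,b,y),y).\]
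The time-one map of a Hamiltonian $\tO(\eps)$ is $\id+\tO(\eps)$.

The change \eqref{scale} multiplies the symplectic form by a constant, and the new Hamiltonian is $t^{-\sigma}H_a$. In cases (a) and (b), the term $t^{-\sigma}E_a$ has order $t^{m+1/2-5/4}=t^{s+1/4}$. In case (c), it has order $t^{\sigma/2}+t^{3k+3/2-\sigma}=2t^{s+1/2}$. Therefore, in the new coordinates, $F_a$ is an exact symplectic map
\begin{equation}\label{start}
F=T_\Omega\circ\big(\id+\tO(\eps^{4s+1})\big).
\end{equation}
The remainder is thus smaller than every divisor in \eqref{div}. This is enough to remove it to any order.

\begin{lemma}\label{average}
For every $N>4s$ there are exact symplectic maps $\Phi=\id+\tO(\eps)$ and $T_{\Omega_N}$, with $\Omega_N=\Omega+O(\eps^{4s+1})$, such that $\Phi^{-1}F\Phi=T_{\Omega_N}\circ(\id+\tO(\eps^N))$.
\end{lemma}
\begin{proof}
We argue by induction, starting from \eqref{start}. Assume that $F=T\circ G$, with $T=T_{\Omega_N}$ and $G=\id+\tO(\eps^N)$. Since $G$ is exact, $G=\id+\eps^NX_h+\tO(\eps^{N+1})$, where $X_h$ is the Hamiltonian field of a finite sum $h=\sum h_\nu(b,y)e^{i\la\nu,\theta\ra}$. Put
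\[\chi=\eps^N\sum_{\nu\ne0}\frac{h_\nu\,e^{i\la\nu,\theta\ra}}{e^{i\la\nu,\Omega_N\ra}-1}.\]
The vector $\Omega_N$ also satisfies \eqref{div}, so $\chi=\tO(\eps)$. Moreover $\chi\circ T=\chi+\eps^N(h-h_0)$. With $\Psi=\phi^1_\chi$ we have
\[\Psi^{-1}F\Psi=T\circ\big(\phi^{-1}_{\chi\circ T}\circ\phi^1_\chi\big)\circ\big(\Psi^{-1}G\Psi\big).\]
All the flows here are $\id+\tO(\eps)$. By variation of constants, the first bracket equals $\id-\eps^NX_{h-h_0}+\tO(\eps^{N+1})$. The second equals $\id+\eps^NX_h+\tO(\eps^{N+1})$. This gives the assertion for $N+1$, with $\Omega_{N+1}=\Omega_N+\eps^N\nabla_yh_0$.
\end{proof}

\subsection{Tori of codimension one}
We turn to the volume-preserving setting. Put $\A=\T^{d-1}\times[0,1]$. We use the KAM theorem of \cite{CS90,Xi92} in the $C^\infty$ form due to Herman; see \cite{Yo92}.

\begin{theorem}\label{KAM}
Let $L(\theta,r)=(\theta+\Omega(r),r)$, where $\Omega',\dots,\Omega^{(d-1)}$ are linearly independent on $[0,1]$. There are $\gamma,\tau>0$ and a $C^\infty$-open neighborhood $\mathcal N_L$ of $L$, among embeddings of $\A$, with the following property. For every exact volume-preserving $G\in\mathcal N_L$, at least half of the volume of $\A$ is filled by invariant graphs $e(\T^{d-1})$ such that
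\[G\circ e(\theta)=e(\theta+\alpha),\qquad|e^{i\la\nu,\alpha\ra}-1|\ge\gamma|\nu|^{-\tau}\quad\text{for all }\nu\ne0.\]
When $G$ ranges over a compact subset of $\mathcal N_L$, the maps $e$ stay in a compact set of $C^\infty$ embeddings.
\end{theorem}

\begin{definition}\label{defKam}
A map $f$ belongs to $\Kam(M)$ if one can identify a neighborhood of $\A$ with an open subset of $M$, preserving the volume up to a constant factor, and choose $q$ and $L$ so that the torus $\{r=0\}$ separates $M$, the sets $f^i(\A)$, $0\le i<q$, are disjoint, and $f^q|_\A\in\mathcal N_L$.
\end{definition}

This is an open condition. The map $f^q|_\A$ is automatically exact, because a horizontal torus and its image bound equal volumes. To approximate a map with a periodic spot by maps of $\Kam(M)$, embed $\A$ in a small ball of the spot and compose with a small twist.

\section{Proof of Theorem \ref{spots}}
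We first build an atlas of rank $n$ or $d-1$, and then lower its rank to $0$. Fix $r\ge1$. It suffices to make all the perturbations $C^r$-small.

\medskip\noindent\textbf{First step: an atlas of rank $n$ in the symplectic setting.}

\begin{proposition}\label{shell}
Let $(O_a)$ be a branch over $K$ which satisfies (a), (b), or (c) with a fixed index. An arbitrarily small perturbation, supported in any given neighborhood of $\{(a,O_a):a\in K\}$ and leaving the orbits of the $O_a$ in place, has an atlas of rank $n$ over $K$. Its tubes are as close as we wish to these orbits, and their closures avoid them. On each model the actions are constant up to an arbitrarily small relative error.
\end{proposition}
\begin{proof}
Perform the perturbations leading to \eqref{interp} and Lemma \ref{detune} inside the given neighborhood. Let $a_0\in K$. For a small number $\tau\in\{2^{-i}:i\ge1\}$, let $D\ni a_0$ be a cube of the grid of side $\tau^{s+1}$. We use \eqref{scale} with
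\[t=\tau\big(1+4^{-k}c(D)\big)\in[\tau,2\tau).\]
In the variable $b$, the cube $D$ contains $0$ and has side between $2^{-s-1}$ and $1$. Fix boxes $Y''\Subset Y'\Subset Y=(1,2)^n$.

By Lemma \ref{average}, the exact map $F^{-1}\Phi T_{\Omega_N}\Phi^{-1}$ is $\id+O(\eps^N)$ in every $C^l$ norm on $3D\times\T^n\times Y$. By Lemma \ref{cut}, it agrees on $2D\times\T^n\times Y'$ with a family $\psi_D=\id+O(\eps^N)$ supported in $3D\times\T^n\times Y$. For $a\in2D$, the map $F\circ\psi_D$ preserves $\Phi(\T^n\times Y'')$ and is conjugate there to $T_{\Omega_N}$. This is a model of rank $n$ over $2D$.

On this region, the change \eqref{scale} and its inverse have $C^{r+1}$ norms bounded by a power of $1/\eps$. So, in the variables $(a,z)$, we have $\|\psi_D-\id\|_{C^r}=O(\eps^{N-C})$ with $C$ independent of $N$. We take $N>C$, and then $\tau=\tau(a_0)$ so small that this norm is below the prescribed bound. No uniformity in $a_0$ is needed.

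Finitely many of the cubes $2D$ cover $K$. Keep one perturbation $\psi_D$ for each of these cubes. We claim that their supports are disjoint. Two distinct cubes with the same $t$ have the same size and color, so their triples are disjoint. For two distinct values of $t$, the ratio of the larger to the smaller is at least $1+4^{-k}/2$. On the support of $\psi_D$ we have
\[t\le I_1+\dots+I_n\le t(1+2nt^{1/4}).\]
These shells are disjoint for distinct $t$, provided all the $\tau(a_0)$ were taken below a constant depending on $n$ and $k$. This proves the claim.

Each model lies in its own shell. Hence the perturbations can be performed simultaneously, and they give an atlas. The remaining assertions follow from \eqref{scale}.
\end{proof}

Let now $K$ be as in Theorem \ref{spots}. By Lemma \ref{free}, after a perturbation we can cover $K$ by finitely many balls $K_i$ carrying branches $(O^i_a)$ as in Proposition \ref{shell}. These are defined on slightly larger closed balls $K'_i$. By uniqueness of the continuation, the orbits of $O^i_a$ and $O^j_a$ coincide on an open and closed subset of $K'_i\cap K'_j$. On its complement they are uniformly apart.

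We apply the proposition to the branches one after the other. If its neighborhood is small enough, each application moves none of these orbits, and produces tubes whose closures avoid all of them. The next application can therefore be supported away from the previous tubes. We obtain an atlas of rank $n$ over $K$.

\medskip\noindent\textbf{Second step: an atlas of rank $d-1$ in the volume-preserving setting.}

Cover $K$ by finitely many compact sets, on each of which Definition \ref{defKam} holds with fixed coordinates. Theorem \ref{KAM} gives a compact set $\mathcal T$ of triples $(a,e,\alpha)$, each describing a periodic Diophantine torus of $f_a$. The periods are bounded, and for each $a\in K$ these tori fill a volume at least $v_0>0$.

The orbit of such a torus is a minimal set, and two minimal sets of one map are equal or disjoint. By compactness of $\mathcal T$, for every $\eta>0$ there is thus $\delta>0$ with the following property: if two triples have $\delta$-close parameters and their orbits come $\delta$-close, then each orbit lies in the $\eta$-neighborhood of the other. Such a neighborhood has volume $O(\eta)$.

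Cover $K$ by compact pieces of finitely many charts, and take the cubes of side $\eps^2$ which meet these pieces. Each $3D$ meets at most $N_0$ others, with $N_0$ independent of $\eps$. Fix $\eta$ so that $N_0$ of the above neighborhoods have total volume less than $v_0$. Pick $a_D\in D\cap K$. For small $\eps$ we can choose, one cube after another, a torus of $f_{a_D}$ whose orbit is at distance at least $\delta$ from those already chosen for the overlapping cubes.

Near this torus, take coordinates $(\theta,\rho)$ extending $e$, in which the volume is $d\theta\,d\rho$. Then $f_{a_D}^q=(\theta+\alpha+O(\rho),\rho+O(\rho^2))$. After the rescaling $\rho=\eps y$, $a=a_D+\eps^2b$, the return map is exact and equal to $(\theta+\alpha,y)+O(\eps)$.

Suppose that it has been conjugated to
\[T_\Omega\circ\big(\id+\eps^NX+O(\eps^{N+1})\big),\qquad\Omega=\alpha+O(\eps).\]
The field $X$ is divergence-free, with zero flux through the horizontal tori. So its average $\bar X$ over $\theta$ has no $y$-component. Since $\alpha$ is Diophantine, Fourier series give a smooth field $Z$ of zero average with $Z(\theta+\alpha,y)-Z(\theta,y)=X-\bar X$. This field is also divergence-free with zero flux. Conjugating by its time-$\eps^N$ map replaces $X$ by $\bar X$, which we absorb in $\Omega$. By induction, the return map is integrable up to $O(\eps^N)$ for any $N$. The bounds are uniform on $\mathcal T$.

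As in Proposition \ref{shell}, we cut off the remainder over $3D$ and obtain a model of rank $d-1$ over $2D$. The perturbation is $C^r$-small for $N$ large and $\eps$ small. Its support and the tube are $O(\eps)$-close to the chosen orbit. For $\eps\ll\delta$, these models therefore form an atlas.

\medskip\noindent\textbf{Third step: lowering the rank.}

Put $n_0=n$ in the symplectic setting and $n_0=1$ in the volume-preserving one. Theorem \ref{spots} follows by applying the next proposition once, or $d-1$ times. In the second case, each application turns one angle into a new action.

\begin{proposition}\label{lower}
If a family has an atlas of rank $j\ge n_0$ over $K$, then an arbitrarily small perturbation inside its tubes has an atlas of rank $j-n_0$ over $K$, contained in these tubes.
\end{proposition}
\begin{proof}
We may assume that there is one model, with return map $T_a$. Split $\theta=(\theta',\theta'')$, $y=(y',y'')$ and $\Omega=(\Omega',\Omega'')$, where the primed variables have dimension $n_0$. In both settings $\Omega'_a=\nabla_{y'}h_a(y)$ for a smooth function $h_a$. Choose disjoint boxes $Y_c\subset Y$, one for each color.

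\emph{Creating a twist.} In each $Y_c$ take $k+1$ points $y_0,\dots,y_k$. Add to $h_a$, for $a$ near $K$, a small function supported in $Y_c$ and equal to $\delta_i|y'-y_i'|^2/2$ near $y_i$. The new Hessian in $y'$ is singular at all these points only if each $-\delta_i$ is an eigenvalue of $\partial^2_{y'}h_a(y_i)$. The ordered eigenvalues are Lipschitz functions of $a$. So the vectors $(\delta_i)\in\R^{k+1}$ for which this happens at some $a\in K$ form a null set. We may thus assume that, for each $a\in K$ and each color $c$, the matrix $\partial_{y'}\Omega'_a$ is invertible somewhere in $Y_c$.

\emph{Creating a rotation of finite order.} Fix $a_0\in K$ and $c$. Choose $y_*\in Y_c$ where this matrix is invertible and $\beta=\Omega'_{a_0}(y_*)$ has finite order $p$ in $\T^{n_0}$. By the Morse lemma with parameters $(a,y'')$, near $(a_0,y_*)$ we can write
\[p\big(h_a(y)-\la\beta,y'\ra\big)=\tfrac12\la\eta,S\eta\ra+h^*(a,y''),\]
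where $\eta$ is a new coordinate replacing $y'$, and $S$ is diagonal with entries $\pm1$. For $\theta'$ near $0$, define $\xi$ by $\theta'=(\partial_{y'}\eta)^\top\xi$. The coordinates $(\xi,\eta,\theta'',y'')$ are conservative. In them, $T_a^p$ fixes $y''$ and acts by $(\xi,\eta)\mapsto(\xi+S\eta,\eta)$.

Take a neighborhood $W\subset\T^j\times Y_c$ of $\{\theta'=0,\ y=y_*\}$ which is disjoint from its first $p-1$ images. Let $J_a$ be a function supported in $W$, independent of $\theta''$, and equal to $\frac12\la\xi,S\xi\ra$ on a smaller neighborhood. Precompose $T_a$ with the time-$\delta$ map of $J_a$, viewed as a Hamiltonian in $(\xi,\eta)$ with parameters $(\theta'',y'')$. Near $\xi=\eta=0$ the $p$-th iterate becomes
\[(\xi,\eta)\mapsto\big((1-\delta)\xi+S\eta,\ \eta-\delta S\xi\big).\]
It still fixes $y''$, and it translates $\theta''$ by an amount independent of $\theta''$. For $\delta=2-2\cos(2\pi/l)$, with $l$ large, this linear map has order $l$. Take a small box in $(\xi,\eta,y'')$ whose $l$ images are disjoint and stay in this region. Together with the angles $\theta''$, it defines a model of rank $j-n_0$ and period $qpl$.

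\emph{Gluing.} This construction works on a neighborhood of $a_0$ which does not depend on $l$. Take a grid so fine that, for each cube $D$ meeting $K$, the set $3D$ lies in such a neighborhood for the color $c(D)$. Multiply the corresponding $J_a$ by a bump function of $a$, supported in $3D$ and equal to $1$ on $2D$. The sets $3D\times\T^j\times Y_{c(D)}$ are disjoint, so the new models form an atlas. The perturbation tends to $0$ as $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Fix a branch over $K$ and $\eta>0$. Measure the actions in a fixed chart, after the affine change which diagonalizes the linear part. Consider the condition that for each $a\in K$ the map $f_a^q$ has a non-degenerate elliptic orbit $\Gamma\subset\{0<|I|<\eta\}$ with $\diam I(\Gamma)<\eta\min_\Gamma|I|$. It is open. To see that it is dense, use Lemma \ref{free} to cover $K$ by smaller balls to which Proposition \ref{shell} applies, and treat these in turn. Propositions \ref{shell} and \ref{lower} give periodic spots in the required region. As in the proof of Theorem \ref{E}, we insert in them a map with a non-degenerate elliptic fixed point. It remains to intersect over $\eta=1/i$ and over countably many branches.
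\end{proof}

\section{Ergodic maps with an elliptic point}
Here we prove Theorem \ref{B}(2). Write $\lambda=e^{2\pi ip/\ell}$, with $p$ prime to $\ell$ and $3\le\ell\le2k+2$.

\medskip\noindent\textbf{First step: a pseudo-Anosov map with one singular orbit.}

\begin{lemma}\label{pA}
There is a pseudo-Anosov map $f_0$ of a closed oriented surface whose singularities form a single periodic orbit, have $\ell$ prongs, and are rotated by $p$ prongs under the first return map.
\end{lemma}
\begin{proof}
We use Thurston's construction \cite{Th88}. Consider a holomorphic quadratic differential $\varphi$ all of whose zeros have order $\ell-2$, hence cone angle $\ell\pi$. Suppose that its horizontal and vertical foliations consist of cylinders with rational moduli. For a suitable integer $N>2$, the corresponding multitwists $U$ and $V$ are affine, with derivatives
\[\begin{pmatrix}1&N\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-N&1\end{pmatrix}.\]
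At each zero, $U$ fixes the horizontal rays and $V$ fixes the vertical ones. Each turns the other rays clockwise by less than $\pi$. The product of the matrices has trace $2-N^2<-2$. So $UV$ is pseudo-Anosov, and it turns its unstable rays by an odd multiple of $\pi$, which must be $-\pi$. Thus $UV$ rotates every zero by $-1$ prong. We distinguish three cases.

\emph{Case $\ell\equiv2\pmod 4$.} Glue $\ell/2$ unit squares horizontally by the permutation $(12)(34)\cdots$ and vertically by $(23)(45)\cdots$. The commutator is the square of a cycle of odd length $\ell/2$, so it is again such a cycle. Hence there is one vertex, of angle $\ell\pi$. We take $f_1=UV$.

\emph{Case $\ell$ odd.} Take the compact Riemann surface, differential and automorphism given by
\[y^\ell=\frac{x^2-1}{x^2+1},\qquad\varphi=\frac{c\,dx^2}{x^4-1},\qquad\varrho(x,y)=(ix,1/y).\]
There are four zeros, of order $\ell-2$, above the roots of $x^4=1$. The map $\varrho$ permutes them cyclically, and $\varrho^4=\id$.

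\emph{Case $4\mid\ell$.} Put $\ell'=\ell/2$ and take
\[y^2=x(x^\ell-1),\qquad\varphi=\frac{c\,x^{\ell'-2}dx^2}{x^\ell-1},\qquad\varrho(x,y)=\big(1/x,\ iy/x^{\ell'+1}\big).\]
There are two zeros, of order $\ell-2$, above $0$ and $\infty$. The map $\varrho$ exchanges them. Its square is the hyperelliptic involution, which rotates each by $\ell'$ prongs.

In the last two cases the surface covers a square pillowcase, by $x$ and by $x^{\ell'}$ respectively, with branching only over the corners. So a suitable constant $c$ gives cylinders with rational moduli. Since $\varrho^*\varphi=-\varphi$, we have $V=\varrho U\varrho^{-1}$, and $\varrho^2$ commutes with $U$ and $V$. Put $f_1=U\varrho$. Then $f_1^2=UV\varrho^2$, so $f_1$ is pseudo-Anosov, and it permutes the zeros cyclically. Its first return rotates them by $-2$ prongs if $\ell$ is odd, and by $\ell'-1$ prongs if $4\mid\ell$.

In all cases the rotation is prime to $\ell$ and the period is $1$, $2$ or $4$. A suitable odd power $f_0$ of $f_1$ therefore has the required properties.
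\end{proof}

\noindent\textbf{Second step: smoothing.}

We follow \cite{GK82}. Let $M$ be this surface and let $\Sigma=\{O_j:j\in\Z/q\Z\}$ be the singular orbit. We now use the flat structure of the invariant foliations. In its coordinates $w=u+iv$, the derivative of $f_0$ is $\pm\mathrm{diag}(\Lambda,\Lambda^{-1})$ with $\Lambda>1$. Near $O_j$ we take the smooth coordinate $\zeta$ with $w=\zeta^{\ell/2}$. There $f_0$ is the time-$\log\Lambda$ map of $\dot w=\bar w$, followed by a map $\zeta\mapsto\mu_j\zeta$ into the chart at $O_{j+1}$. Here $\mu_j^\ell=1$ and $\prod\mu_j=\lambda$.

Replace this flow by $\dot w=\chi(|w|^2)\bar w$. The function $\chi$ is nondecreasing, smooth away from $0$, equal to a positive multiple of $|\zeta|^{\ell-2}$ near $0$, and equal to $1$ outside a very small disc. Near $0$ the new equation reads $\dot\zeta=\mathrm{const}\cdot\bar\zeta^{\ell-1}$. We obtain a $C^\infty$ diffeomorphism $f$ with
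\begin{equation}\label{germ}
f(\zeta)=\mu_j\big(\zeta+c\,\bar\zeta^{\ell-1}+O(|\zeta|^\ell)\big),\qquad c>0.
\end{equation}
It preserves $\omega=du\wedge dv/\chi$. This is a smooth area form, since near $O_j$ it is a constant multiple of the Euclidean area in $\zeta$. The orbit $\Sigma$ is elliptic with eigenvalue $\lambda$.

Let $Q=\Re(dw^2)=du^2-dv^2$. This is a smooth field of quadratic forms on $M$. It is indefinite off $\Sigma$ and vanishes to order $\ell-2$ on $\Sigma$. For a tangent vector $(\xi_1,\xi_2)$ carried by the slowed flow,
\[\tfrac{d}{dt}Q=2\chi\cdot(\xi_1^2+\xi_2^2)+4\chi'\cdot(u\xi_1+v\xi_2)^2\ge2\chi\cdot(\xi_1^2+\xi_2^2).\]
The linear map $\mathrm{diag}(\Lambda,\Lambda^{-1})$ also increases $Q$ strictly. Fix a smooth metric and let $\rho$ be the distance to $\Sigma$. Both $\chi$ and $|dw|^2/|d\zeta|^2$ are of order $\rho^{\ell-2}$. Hence, for some $c_0>0$,
\begin{equation}\label{lyap}
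Q(Df\,\xi)-Q(\xi)\ge c_0\,\rho^{2\ell-4}|\xi|^2\qquad\text{on }TM.
\end{equation}

\noindent\textbf{Third step: perturbations with the same jet.}

\begin{lemma}\label{tame}
Let $g$ be a $C^\infty$ diffeomorphism preserving a smooth area. Assume that $g$ is $C^{\ell-1}$-close to $f$ and has the same $(\ell-2)$-jet as $f$ on $\Sigma$. Then $g$ is ergodic, is not universal, and $\#\mathrm{Fix}(g^l)$ grows at most exponentially.
\end{lemma}
\begin{proof}
By Taylor's formula, $|g-f|\le\eta\rho^{\ell-1}$ and $|Dg-Df|\le\eta\rho^{\ell-2}$ with $\eta$ small. Since $Q$ vanishes to order $\ell-2$, we get $|g^*Q-f^*Q|\le C\eta\rho^{2\ell-4}$. So $g$ satisfies \eqref{lyap} with $c_0/2$. Let $W$ be a union of small closed discs around the points of $\Sigma$. Summing along an orbit gives $c_W>0$ such that
\begin{equation}\label{unif}
Q(Dg^l\xi)-Q(\xi)\ge c_W\big(|\xi|^2+|Dg^l\xi|^2\big)
\end{equation}
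whenever $l\ge1$ and both vectors are based outside $W$.

We use the following case of the criterion of Katok and Burns \cite[\S4]{KB94}. If a smooth area-preserving diffeomorphism satisfies \eqref{unif} over a connected open set, for a continuous field of indefinite quadratic forms on its closure, then this set lies in one ergodic component, modulo a null set. We apply this to $M\setminus W$ and let $W$ shrink. It follows that $g$ is ergodic.

Let $x\notin\Sigma$ be fixed by $g^l$, and put $A=D_xg^l$. The Hermitian extension of $Q_x$ is strictly increased by $A$. So $A$ has no eigenvalue of modulus one. Hence no renormalized iterate of $g$ is close to a rotation whose angle lies outside $\frac{2\pi}\ell\Z$, and $g$ is not universal.

By \eqref{germ}, the map $g$ strictly increases $\Re\zeta^\ell$ on $W\setminus\Sigma$ if $W$ is small. So every periodic orbit other than $\Sigma$ has a point $x\notin W$. At such a point, \eqref{unif} gives $|A\xi-\xi|\ge c'|\xi|$, with $c'>0$ independent of $x$ and $l$. The $C^2$ norm of $g^l$ is at most exponential in $l$. Therefore the fixed points of $g^l$ outside $W$ are $C^{-l}$-separated for some $C$, and $\#\mathrm{Fix}(g^l)=O(lC^{2l})$.
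\end{proof}

\noindent\textbf{Conclusion.}

Put $k_0=\lfloor(\ell-1)/2\rfloor$, so that $k_0\le k$. For $g\in\Symp(M)$ close to $f$, the continuation of $O_0$ has no resonance of order less than $\ell$. By Birkhoff's theorem, the $(\ell-2)$-jet of $g^q$ there is symplectically conjugate to that of
\begin{equation}\label{bnf}
\zeta\mapsto\lambda\zeta\,\exp\Big(i\sum_{j=0}^{k_0-1}b_j|\zeta|^{2j}\Big).
\end{equation}
The small vector $b(g)\in\R^{k_0}$ is unique and depends continuously on $g$. The conjugating jet $h$ can be taken close to the identity.

Suppose that $b(g)=0$. Take a diffeomorphism $\psi$ close to the identity whose $(\ell-2)$-jet at $O_j$ is that of $g^jhf^{-j}$, for $0\le j<q$. Then $\psi^{-1}g\psi$ has the same $(\ell-2)$-jet as $f$ on $\Sigma$. So $g$ satisfies the conclusions of Lemma \ref{tame}.

Precomposing $f$ with a twist supported near $O_0$ gives a family $(f^b)$, for $b$ in a small ball of $\R^{k_0}$, with $b(f^b)=b$. Choose a smooth map from $\sA$ into this ball which sends some embedded $k_0$-disc diffeomorphically onto a neighborhood of $0$, and pull the family back. For every nearby family $(g_a)$, the map $a\mapsto b(g_a)$ vanishes somewhere on this disc, by Brouwer's theorem. This proves Theorem \ref{B}(2).\qed

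\section{The threshold $n>3k$ is sharp}
Here we prove Theorem \ref{C}(2).

\medskip\noindent\textbf{First step: the model.}

If $n\ge2$, divide the coordinates of $\C^n$ into blocks $z^{(i)}$ of size at least $2$. To a block $(z_0,w_1,\dots,w_j)$ associate the cubic
\[z_0\,(w_1w_2+w_3w_4+\cdots),\]
where the last term in the bracket is $w_j^2/2$ if $j$ is odd. Let $P$ be the sum of these cubics. If $n\le2k+1$ we use a single block, and $P$ has $\lfloor n/2\rfloor$ monomials. Otherwise we use $\lceil n/3\rceil$ blocks of size $2$ or $3$, with one monomial each. In both cases $P$ has $k_0\le k$ monomials.

Their exponents $\nu^1,\dots,\nu^{k_0}$ are linearly independent. An integer vector in their span is an integer combination of them, and has order at least $3$ if it is not zero. So a generic $\alpha$ orthogonal to all the $\nu^j$ has no resonance of order $\le2$, and $P\circ R_\alpha=P$. If $n=1$, we take $P=z^3$, $\alpha=2\pi/3$ and $k_0=1$.

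Let $X$ be the Euclidean gradient of $\Re P$. It is the Hamiltonian field of $\pm\Im P$. Choose a family in $\Symp(M)$ which, near a point of a Darboux chart, equals $R_{\alpha'}$ composed with the time-one map of $X$. We take $\alpha'$ close to $\alpha$, with the $k_0$ numbers $\la\nu^j,\alpha'-\alpha\ra$ as parameters, and pull the family back to $\sA$ as above.

By Brouwer's theorem, every nearby family has a parameter at which all the $\nu^j$ are resonances. After an affine change close to the identity, the corresponding map is
\[F(z)=R\big(z+X(z)+Z(z)\big),\qquad Z(0)=0,\quad\|DZ(z)\|\le\eta|z|\ \text{ for }|z|\le\delta.\]
Here $R$ is a diagonal rotation preserving $P$, and $\delta\le\eta$ are as small as we wish. We study a periodic orbit $\Gamma$ of $F$ in $\{0<|z|\le\delta\}$. Write $\rho=|z|$ and $\hat z=z/\rho$, and denote by a prime the value after one iteration.

\medskip\noindent\textbf{Second step: $\Gamma$ stays near the zeros of $X$.}

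\begin{lemma}\label{near}
For every small $\kappa>0$, if $\eta$ is small enough, then $|X(\hat z)|\le\kappa$ on $\Gamma$.
\end{lemma}
\begin{proof}
Put $v=\Re P(\hat z)$. Its gradient on the unit sphere is $X-3v\hat z$. Both $v$ and $|X|$ are invariant under $R$. Therefore
\[v'=v+\rho\big(|X(\hat z)|^2-9v^2+O(\eta)\big),\qquad\rho'=\rho+\rho^2\big(3v+O(\eta)\big),\]
and $|X(\hat z')|=|X(\hat z)|+O(\rho)$.

Choose $0<\beta\ll\kappa^3$ such that $\pm\beta$ are regular values of $v$. For small $\eta$, an orbit can cross these levels only upwards. So $\Gamma$ lies in one of the sets $\{v\ge\beta\}$, $\{v\le-\beta\}$, $\{|v|<\beta\}$. In the first two, $\rho$ is strictly monotone. Hence $|v|<\beta$ on $\Gamma$.

Suppose that $|X(\hat z)|>\kappa$ at some point of $\Gamma$. Then $|X|>\kappa/2$ along the following iterates, until the sum of their norms reaches a fixed multiple of $\kappa$. During this time $v$ increases by at least a fixed multiple of $\kappa^3$. This exceeds $2\beta$, a contradiction.
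\end{proof}

For $n=1$ the field $X$ has no zero on the unit circle. So there is no orbit $\Gamma$, and the proof is complete. Assume now that $n\ge2$.

\medskip\noindent\textbf{Third step: an expanded cone.}

Let $A=DX(\hat z)$. This is a symmetric operator, whose eigenvalues are plus and minus the singular values of the complex Hessian of $P$. In a block, this Hessian is
\[\begin{pmatrix}0&(Sw)^\top\\Sw&z_0S\end{pmatrix}\]
for a permutation matrix $S$. At a zero of $X$ we have $z_0w=0$ in every block. So the nonzero eigenvalues of $A$ there are exactly the nonzero numbers among the $\pm|\hat z^{(i)}|$. By Lemma \ref{near}, this description holds along $\Gamma$ up to an error which tends to $0$ with $\kappa$.

With a single block, $|\hat z^{(1)}|=1$. With several blocks, assume that $\Gamma$ is far enough in a steady sequence, so that each $|\hat z^{(i)}|$ is almost constant on $\Gamma$. There are at most $n$ of these numbers, and the largest is at least $n^{-1/2}$. They therefore leave a gap of length $n^{-3/2}$ in $[0,n^{-1/2}]$. Put $\gamma=n^{-3/2}/4$, and let $\mu\ge2\gamma$ be the midpoint of the gap. At every point of $\Gamma$, the spectrum of $A$ is at distance at least $\gamma$ from $\mu$, and has an element larger than $\mu$.

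For a unit vector $\xi$ at $z\in\Gamma$, put $\cR=\la A\xi,\xi\ra$. We have
\[DF\,\xi=R\big(\xi+\rho A\xi+O(\eta\rho)\big),\qquad\hat z'=R\big(\hat z+O((\kappa+\eta)\rho)\big).\]
Since $R$ preserves $P$, it follows that
\[\cR'=\cR+\rho\big(2|(A-\cR)\xi|^2+O(\kappa+\eta)\big),\qquad|DF\,\xi|=1+\rho\big(\cR+O(\eta)\big).\]
Take $\kappa$ and $\eta$ small compared with $\gamma^2$. If $\mu\le\cR\le\mu+\gamma/2$, then $|(A-\cR)\xi|\ge\gamma/2$, so $\cR'>\cR$. If $\cR>\mu+\gamma/2$, then $\cR'>\mu$ because the step is $O(\delta)$. The nonempty cones $\{\cR\ge\mu\}$ are therefore invariant along $\Gamma$, and their vectors are expanded at each step by a factor at least $1+\gamma\rho$.

So the derivative at the period of $\Gamma$ has an eigenvalue of modulus greater than one, and $\Gamma$ is not elliptic. Steadiness was not used for a single block. This proves both assertions of Theorem \ref{C}(2).\qed

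\end{document}
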